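# Random bits with zero excess predictability from a single laser pulse for loophole-free Bell tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that one phase-randomized laser pulse can yield a flagged bit whose excess predictability is exactly zero, even if the bounded technical noise is chosen by an adversary who knows all earlier pulses. The result holds in the detection model of Abellán *et al.* [Phys. Rev. Lett. **115**, 250403 (2015)], extended to a second detector. At their noise level, parity extraction needs six pulses and 36 ns to reach $2.9\times10^{-6}$. Our scheme accepts about half of all single pulses, and discarding the others opens no loophole in a Bell test. It uses two detectors, three comparators and a flag, which we prove to be minimal among comparator networks. The work is theoretical.

---

A violation of a Bell inequality [1] excludes local realism only if the measurement settings could not have been anticipated. Each setting must be *fresh*, originating in events too recent to be known at the other station. It must also be *pure*: the best guess based on older information should succeed with probability $\frac12(1+\epsilon)$, with a very small excess predictability $\epsilon$ [2]. The two demands compete, because purifying a bit takes time.

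The generator of Abellán *et al.* [3], used in the first loophole-free tests [4], digitizes the interference of phase-randomized laser pulses with one comparator. Technical noise leaves each raw bit with an excess predictability of up to $\epsilon_1=0.12$, and the parity of $k$ raw bits reduces this to $\epsilon_1^k$. A later generator with several sources in parallel shortened the delay to about 17 ns [5], while the quoted specification remains $\epsilon<10^{-5}$ [6]. Hashing of homodyne samples has also been used [7]. Single-photon generators respond faster [8,9], down to 2.4 ns, but the bound of $6.4\times10^{-7}$ in Ref. [9] concerns the predictability introduced by its feedback loop. Parametric oscillators avoid detector noise by means of a bistable source [10,11], which in Ref. [11] takes a microsecond to read out.

Here we show that technical noise need not limit a phase-diffusion generator at all. One quadrature of the interference decides whether a pulse is accepted, and the other supplies the bit. A reflection symmetry makes the accepted bit exactly unpredictable, whatever values the noise takes within wide bounds. No processing of the raw bits of Ref. [3] can achieve this, however many pulses it uses.

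Several ingredients have precedents. Obtaining fairness from symmetry and rejection goes back to von Neumann [12], whose method needs two identically distributed trials. Beigi *et al.* [13] showed that an adversarial source admits extraction if some statistic has zero mean and positive variance under every choice of the adversary; we construct such a statistic optically. Both quadratures have been measured in order to reconstruct the phase [14]. Shakhovoy *et al.* [15] discard values near the threshold of a single signal, which cannot give exactness, as we prove below. We have not found earlier work in which one quadrature gates the other to cancel the noise.

The generator keeps the laser and the unbalanced interferometer of Ref. [3], and adds a second detector roughly in quadrature with the first. One held sample of the first signal goes to two comparators, with thresholds $\pm T$. The second signal goes to a third comparator, with threshold zero. The raw bits are

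$$
d_\pm=\Theta(A\cos\phi+n_\pm\mp T),\qquad d_Q=\Theta\big(B\sin(\phi+\delta)+n_Q\big). \tag{1}
$$

Here $\Theta$ is the step function, $A$ and $B$ are fringe amplitudes, and $\delta$ is the quadrature error. The offsets $n_+,n_-,n_Q$ collect power fluctuations, detector noise, reference noise and "hangover" from earlier pulses. The outputs are a flag $g$ and a bit $x$:

$$
g=d_-(1-d_+),\qquad x=d_+\oplus d_Q. \tag{2}
$$

Let $\lambda$ denote everything granted to the adversary: the entire past, including all earlier phases, and the present values of $A,B,\delta,n_\pm,n_Q$. As in Ref. [3], we trust that $\phi$ is uniform given $\lambda$. Of the other quantities we ask only that

$$
A,B\ge V,\qquad |n_\pm|,|n_Q|\le N,\qquad |\delta|\le\delta_{\max}. \tag{3}
$$

They may be arbitrarily correlated and may change from pulse to pulse. The threshold is chosen with $N<T<V-N$ and

$$
\arcsin\frac{T+N}{V}+\arcsin\frac{N}{V}+\delta_{\max}<\frac{\pi}{2}. \tag{4}
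$$

Our main result is that, for every $\lambda$ obeying Eq. (3),

$$
P(x=1\,|\,g=1,\lambda)=\frac12,\qquad p\equiv P(g=1|\lambda)\ge\frac2\pi\arcsin\frac{T-N}{A}. \tag{5}
$$

This and the following statements are proved in the Supplemental Material.

The flag depends on the phase only through $\cos\phi$, so it accepts two arcs that are mirror images under $\phi\to-\phi$. Noise can move these arcs and change their lengths, but it always does the same to both. On one arc the second signal is well above its threshold, and on the other it is well below. The adversary can therefore change how often a bit is accepted, but cannot favor either value.

In the most distrustful ("fully paranoid") scenario of Ref. [3], the $6\sigma$ bounds are $N=90$ mV and $V=469$ mV. With $\delta_{\max}=5^\circ$, Eq. (4) allows $T=360$ mV, and 53% of pulses are accepted at zero offset. Exactness can also be maintained with $10\sigma$ noise, half the amplitude, or a $30^\circ$ quadrature error, in each case with nominal acceptance above 30%.

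The bit $x$ is useful even if the flag is ignored. For every $\lambda$ obeying Eq. (3),

$$
P(x=1|\lambda)=\frac12-\frac{\delta}{\pi}. \tag{6}
$$

All amplitudes and offsets cancel, leaving one parameter of the interferometer. The parity of $k$ such bits is available on demand and has $\epsilon\le(2\delta_{\max}/\pi)^k$. This requires that $\delta$ not react to the $k$ fresh phases, although the offsets may do so. Table I compares the schemes.

**Table I.** Excess predictability for $N=90$ mV and a nominal amplitude of 483 mV. Times are the freshness times of Ref. [3]; the last three rows incur an additional fixed delay in the new components. "Adaptive" offsets may depend on all earlier pulses.

| Scheme | Offsets | $k=1$ (11 ns) | $k=3$ (21 ns) | $k=6$ (36 ns) |
|---|---|---|---|---|
| Parity of raw bits [3] | fixed in advance | $0.12$ | $1.7\times10^{-3}$ | $2.9\times10^{-6}$ |
| Best function of raw bits | adaptive | $0.12$ | $0.12$ | $0.12$ |
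| Flag ignored, $\delta_{\max}=5^\circ$ | adaptive | $5.6\times10^{-2}$ | $1.7\times10^{-4}$ | $2.9\times10^{-8}$ |
| Flag ignored, $\delta_{\max}=1^\circ$ | adaptive | $1.1\times10^{-2}$ | $1.4\times10^{-6}$ | $1.9\times10^{-12}$ |
| **First accepted bit** | adaptive | **0** | **0** | **0** |

Discarding trials is normally dangerous in a Bell test, but this flag is safe. The stations always measure with their bits $x,y$, and record their flags $g,g'$ along with their outcomes $a,b$. Let $\beta(a,b,x,y)$ be any Bell function whose mean is at most zero under local realism with uniform settings. If both generators obey Eq. (3), every local model satisfies

$$
E[\,g\,g'\beta\,|\,\lambda]\le0. \tag{7}
$$

This holds even if the hidden variable controls the noise and each particle learns the phase at its own station. The ideal inequality thus applies to the accepted trials with no predictability correction. The price is rate: about 28% of trials are kept with the parameters above. Where time allows $k$ pulses, taking the first accepted one preserves $\epsilon=0$ and makes the loss exponentially small in $k$.

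These gains are out of reach for the original digitizer. Any function of $k$ of its raw bits, even one allowed to discard, has worst-case excess predictability

$$
\epsilon\ge\epsilon_1^k\quad\text{(offsets fixed in advance)},\qquad \epsilon\ge\epsilon_1\quad\text{(adaptive offsets)}. \tag{8}
$$

The first bound shows that parity was already optimal. The second is the obstruction of Santha and Vazirani [16], and is relevant because hangover does make the offset depend on earlier fresh phases. We also prove that any network of comparators on single-pulse fringes that stays exactly unbiased under small offset and phase errors needs two detectors, three comparators, and the option to discard.

We have not built the generator. Equation (5) relies on a uniform phase and bounded noise, as does Ref. [3]. It further requires a coarse bound on $\delta$, and that the flag be derived from a single sample. The Supplemental Material bounds the effect of departures from this model, which would have to be measured on a real device, as would the added delay. We do not claim to improve on the 2.4 ns response of Ref. [9].

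In conclusion, gating one quadrature with the other removes bounded technical noise from the predictability of a phase-diffusion generator. One pulse then gives an exactly fair flagged bit, against a stronger adversary than parity extraction can withstand, and 25 ns of parity accumulation is no longer needed.

---

# Supplemental material

## Proposed device

The output coupler of the interferometer is replaced by an optical hybrid, or by any coupler having two outputs roughly in quadrature. The first photoreceiver drives a track-and-hold circuit, and both flag comparators read the held voltage. The second photoreceiver drives the third comparator. The three bits are latched, and two logic gates in parallel compute Eq. (2).

Crosstalk from $d_Q$ into the flag must be avoided. It can be excluded causally by delaying the second channel until $d_\pm$ have been latched.

## Detection model

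At a given detector, let $e^{i\phi'}\mathcal E_1(t)$ be the field of the new pulse and $\mathcal E_0(t)$ that of its delayed predecessor. The envelopes may have any chirp, jitter or polarization, and are included in $\lambda$. The trust assumption is that spontaneous emission makes $\phi'$ uniform given $\lambda$.

Following Ref. [3], we describe the receiver by a linear response $h$ and additive noise. The optical contribution to a sample taken at time $t_0$ is

$$
\int h(t_0-t)\,\big|e^{i\phi'}\mathcal E_1+\mathcal E_0\big|^2dt=v_0+\mathrm{Re}\big(Ce^{i\phi'}\big),\qquad C=2\int h(t_0-t)\,\mathcal E_0^*\cdot\mathcal E_1\,dt, \tag{S1}
$$

where $v_0$ does not depend on $\phi'$. Each sample is therefore an exact sinusoid in $\phi'$.

Let $C_I$ and $C_Q$ be the coefficients for the two detectors. Set

$$
A=|C_I|,\quad B=|C_Q|,\quad \phi=\phi'+\arg C_I,\quad \delta=\arg C_Q-\arg C_I+\pi/2 .
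$$

Because $\arg C_I$ is fixed by $\lambda$, the phase $\phi$ is also uniform given $\lambda$, and the interferometer needs no overall phase lock. Collecting $v_0$, hangover, detector noise and reference errors into the offsets gives Eq. (1).

## Distributions of the digital signals

Fix $\lambda$ obeying Eq. (3), and write

$$
\alpha=\arcsin\frac{T+N}{V},\qquad \nu=\arcsin\frac NV,\qquad s=(-1)^x .
$$

Equation (4) reads $\alpha+\nu+\delta_{\max}<\pi/2$. We ignore the finitely many phases at which a comparator is exactly at threshold.

### Accepted pulses

By Eqs. (1) and (2), $g=1$ exactly when

$$
-T-n_-<A\cos\phi<T-n_+ . \tag{S2}
$$

This condition is invariant under $\phi\to-\phi$.

It also implies $|\cos\phi|\le(T+N)/V=\sin\alpha$, so an accepted phase lies within $\alpha$ of $\pm\pi/2$. Then $\phi+\delta$ lies within $\alpha+\delta_{\max}<\pi/2-\nu$ of the same point, and with the corresponding sign

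$$
\pm B\sin(\phi+\delta)>V\sin\nu=N\ge|n_Q| . \tag{S3}
$$

Hence $d_Q=\Theta(\sin\phi)$ on accepted pulses. Since $g=1$ forces $d_+=0$, we have $x=\Theta(\sin\phi)$ there.

The map $\phi\to-\phi$ thus exchanges the events $\{g=1,x=1\}$ and $\{g=1,x=0\}$. It preserves the uniform distribution, so

$$
E[\,g\,s\,|\,\lambda]=0 . \tag{S4}
$$

Integrating over the phases satisfying Eq. (S2) gives

$$
p=\frac1\pi\left[\arcsin\frac{T-n_+}{A}+\arcsin\frac{T+n_-}{A}\right]\ge\frac2\pi\arcsin\frac{T-N}{A}>0 . \tag{S5}
$$

Equations (S4) and (S5) prove Eq. (5).

### All pulses

Define $w=\arccos[(T-n_+)/A]$ and $u=\arcsin(n_Q/B)$, so that $|w-\pi/2|\le\alpha$ and $|u|\le\nu$. Then $d_+=1$ on the arc $(-w,w)$, and $d_Q=1$ on the arc $(-\delta-u,\ \pi-\delta+u)$.

Equation (4) gives $|\delta|+|u|<\pi/2-\alpha\le\min(w,\pi-w)$. The four endpoints therefore alternate:

$$
-w<-\delta-u<w<\pi-\delta+u<2\pi-w . \tag{S6}
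$$

The two bits differ on $(-w,-\delta-u)$ and on $(w,\pi-\delta+u)$, and agree elsewhere. These arcs have total length

$$
(w-\delta-u)+(\pi-\delta+u-w)=\pi-2\delta . \tag{S7}
$$

Dividing by $2\pi$ proves Eq. (6), which can be written as $E[s|\lambda]=2\delta/\pi$.

## Randomness extraction from several pulses

Let $\lambda_i$ be the adversary's information for pulse $i$, and suppose that Eq. (3) holds for $i=1,\dots,k$. Each $\lambda_i$ determines all earlier $\lambda_j$, $g_j$ and $s_j$.

If $\delta_1,\dots,\delta_k$ are already determined by $\lambda_1$, conditioning successively on $\lambda_k,\lambda_{k-1},\dots$ gives

$$
E[s_1\cdots s_k|\lambda_1]=\prod_{i=1}^k\frac{2\delta_i}{\pi}. \tag{S8}
$$

This is the parity bound in the main text. It makes no assumption about how the offsets depend on earlier phases.

Alternatively, output the first accepted bit. Encoded as $\pm1$, with $0$ if no pulse is accepted, the output is

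$$
\psi=\sum_{i=1}^k g_is_i\prod_{j<i}(1-g_j). \tag{S9}
$$

By Eq. (S4), term $i$ has zero mean given $\lambda_i$. The two output values are thus equally likely given $\lambda_1$, even if $\delta$ is chosen adaptively. If $p\ge p_0$ on every pulse, the probability of no output is at most $(1-p_0)^k$.

## Bell tests with discarded trials

Now let $\lambda$ include the hidden variable, all earlier trials, and the untrusted parameters of both generators. Each flag is latched together with its setting, so the usual spacelike separation covers it. Local causality, with fresh local phases, then says that $(g,x,a)$ and $(g',y,b)$ are independent given $\lambda$.

Normalize the Bell function so that $|\beta|\le1$. Its defining property is that $\sum_{x,y}\beta(a_x,b_y,x,y)\le0$ for every assignment of outcomes $a_0,a_1,b_0,b_1$. The CHSH and CH-Eberhard inequalities both have this form. Define $q_x=P(g=1,x|\lambda)$, $q'_y=P(g'=1,y|\lambda)$ and

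$$
\bar\beta_{xy}=\sum_{a,b}\beta(a,b,x,y)\,P(a|g=1,x,\lambda)\,P(b|g'=1,y,\lambda), \tag{S10}
$$

choosing any distribution where a conditioning event has probability zero. The array $\bar\beta_{xy}$ is an average over assignments, obtained by drawing $a_0,a_1,b_0,b_1$ independently. Hence $\sum_{x,y}\bar\beta_{xy}\le0$ and $|\bar\beta_{xy}|\le1$.

Write $p=q_0+q_1$ and $\mu=|q_0-q_1|=p\,\epsilon$, and define $p'$ and $\mu'$ likewise. Subtracting the nonpositive quantity $\frac14pp'\sum_{x,y}\bar\beta_{xy}$ gives

$$
E[gg'\beta|\lambda]=\sum_{x,y}q_xq'_y\bar\beta_{xy}\le\sum_{x,y}\left|q_xq'_y-\tfrac14pp'\right|\le\mu p'+p\mu' . \tag{S11}
$$

The last step uses $q_xq'_y-\frac14pp'=(q_x-\frac p2)q'_y+\frac p2(q'_y-\frac{p'}2)$. By Eq. (S4), $\mu=\mu'=0$ whenever Eq. (3) holds, which proves Eq. (7). The argument applies unchanged to the output of Eq. (S9), with $\lambda$ taken at the first pulse.

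A significance bound that allows for memory follows by the test-factor method [17]. Fix $t\in[0,1]$ and the number of trials $n$ in advance, and let $M=\prod_{j=1}^n(1+t\,g_jg'_j\beta_j)$. Let $M'$ be the same product restricted to trials in which both generators obey Eq. (3).

Whether trial $j$ is included in $M'$ is decided by $\lambda_j$. Each included factor is nonnegative and has conditional mean at most one, so $E[M']\le1$. Suppose that each generator violates Eq. (3) with probability at most $P_{\rm fail}$ per trial. Then $M\neq M'$ with probability at most $2nP_{\rm fail}$, and Markov's inequality gives, for any $z>0$,

$$
P(M\ge1/z)\le z+2nP_{\rm fail}. \tag{S12}
$$

The violations may be arbitrarily correlated between trials.

## Limits on other extractors

### Functions of the original raw bits

In Ref. [3], a raw bit $r=\pm1$ with offset $v_c$ and fringe amplitude $\Delta v$ has mean $(2/\pi)\arcsin(v_c/\Delta v)$. With $|v_c|\le N$, the adversary can set this mean anywhere in $[-\epsilon_1,\epsilon_1]$, where $\epsilon_1=(2/\pi)\arcsin(N/\Delta v)<1$.

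Let $\psi(r_1,\dots,r_k)\in\{+1,-1,0\}$ be any extractor that is not identically zero, where $0$ means "discard." Its excess predictability is $|E\psi|/E|\psi|$.

For offsets fixed in advance we use the standard Fourier expansion [18], $\psi=\sum_S\hat\psi_S\prod_{i\in S}r_i$. Give bit $i$ the mean $\zeta_i\epsilon_1$ with $\zeta_i=\pm1$. Then $E_\zeta\psi=\sum_S\hat\psi_S\,\epsilon_1^{|S|}\prod_{i\in S}\zeta_i$. Let $\langle\cdot\rangle$ denote the uniform average over $\zeta$. This average makes the raw bits uniform, so Parseval's identity gives $\langle E_\zeta|\psi|\rangle=2^{-k}\sum_r\psi(r)^2=\sum_S\hat\psi_S^2$. Therefore

$$
\big\langle(E_\zeta\psi)^2\big\rangle=\sum_S\hat\psi_S^2\,\epsilon_1^{2|S|}\ge\epsilon_1^{2k}\big\langle E_\zeta|\psi|\big\rangle\ge\epsilon_1^{2k}\big\langle(E_\zeta|\psi|)^2\big\rangle . \tag{S13}
$$

Some $\zeta$ thus has $|E_\zeta\psi|\ge\epsilon_1^kE_\zeta|\psi|>0$, which is the first bound in Eq. (8).

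For adaptive offsets we extend the argument of Ref. [19] to allow discarding. Let $m_1=\sum_r\psi(r)$ and $m_2=\sum_r|\psi(r)|$, and change the sign of $\psi$ if necessary so that $m_1\ge0$. Consider the distribution $P(r)\propto1+\epsilon_1\psi(r)$.

Any two strings have a probability ratio of at most $(1+\epsilon_1)/(1-\epsilon_1)$. Summing over continuations, the same holds for the two values of any bit given its predecessors. Every conditional mean therefore lies in $[-\epsilon_1,\epsilon_1]$, and adaptive offsets can realize $P$. Under this distribution

$$
\frac{E\psi}{E|\psi|}=\frac{m_1+\epsilon_1m_2}{m_2+\epsilon_1m_1}\ge\epsilon_1 , \tag{S14}
$$

which is the second bound.

Hangover is a physical example of an adaptive offset. Suppose that the first offset is zero and the second is $c\,\Delta v\cos\phi_1$, with $0<c<1$. Then

$$
E[r_1r_2]=\frac2\pi E\big[\arcsin(c|\cos\phi_1|)\big]\ge\frac{4c}{\pi^2}. \tag{S15}
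$$

This is of first order in $c$, whereas the product rule would give at most $c^2$. The product rule of Ref. [3] thus presupposes offsets that are independent of all $k$ fresh phases. We do not claim that the small hangover of that device violates its quoted numerical bounds.

### Minimal hardware

Consider a network that reads $k$ pulses with independent uniform phases. It has finitely many detectors, each of which measures one fringe per pulse, as in Eq. (S1), and feeds finitely many comparators with preset thresholds. Comparator $j$ on detector $l$ fires on an arc with center $\chi_l$ and half-width $w_j\in(0,\pi)$. Phase errors vary $\chi_l$ and offsets vary $w_j$, separately for each pulse. An arbitrary function maps all the comparator bits to $\psi\in\{+1,-1,0\}$.

Call the network *exact* if $E\psi=0$ and $E|\psi|>0$ throughout some nonempty open set of these parameters. The generator of Eq. (2) is exact.

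For any exact network, shrink the open set to a box in which the endpoints $\chi_l\pm w_j$ of each pulse are distinct and keep their cyclic order. This is possible because endpoints coincide only on hyperplanes. The endpoints cut the circle of pulse $i$ into cells $c$, with probabilities $\ell^{(i)}_c>0$, and

$$
E\psi=\sum_{c_1,\dots,c_k}\psi(c_1,\dots,c_k)\prod_{i=1}^k\ell^{(i)}_{c_i}. \tag{S16}
$$

*Discarding is necessary.* Each $\ell^{(i)}_c$ is an affine function, with integer coefficients, of the variables $\chi_l/2\pi$ and $w_j/2\pi$. So $P(\psi=1)$ is a polynomial in these variables with integer coefficients. If the network never discarded, this polynomial would equal $1/2$ on an open set, and hence identically. Its constant term is an integer, a contradiction.

*Two detectors are necessary.* With one detector the arcs are concentric. Merge each cell with its mirror image, which produces the same comparator bits. The merged probabilities are the successive differences of the ordered numbers $0,\,w_j/\pi,\,1$. They range over an open subset of the probability simplex, and so span the whole vector space. Equation (S16) is linear in each vector $\ell^{(i)}$, and these vectors vary independently. It can vanish throughout the box only if every coefficient $\psi(c_1,\dots,c_k)$ is zero, contradicting $E|\psi|>0$.

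*Three comparators are necessary.* The remaining case is two detectors with one comparator each. The four endpoints are then an invertible linear function of $(\chi_1,\chi_2,w_1,w_2)$. The four cell probabilities again range over an open subset of the simplex, and the same contradiction follows.

## Noise budget and freshness time

All inputs are taken from Ref. [3]. The fringe amplitude is 483 mV. The offset is Gaussian, with mean 3.0 mV and fully paranoid deviation $\sigma=14.5$ mV. The two single-path signals have mean 251 mV and deviations of 1.1 and 1.3 mV. We assign these statistics to each channel, with arbitrary correlations between channels. Bounds at $m$ standard deviations are then

$$
N=(3.0+14.5\,m)\ \text{mV},\qquad V=483\sqrt{\left(1-\frac{1.1\,m}{251}\right)\left(1-\frac{1.3\,m}{251}\right)}\ \text{mV}. \tag{S17}
$$

For $m=6$ we obtain $\epsilon_1=(2/\pi)\arcsin(90/483)=0.119$ and $\epsilon_1^6=2.9\times10^{-6}$, in agreement with Ref. [3].

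Table S-I lists designs that satisfy Eq. (4). The half-amplitude row covers the case in which light is shared between the detectors with no increase in power and no reduction in noise.

**Table S-I.** Design points, with voltages in mV. Acceptance probabilities follow from Eq. (S5) at the nominal amplitude and are rounded down.

| Case | $A$ | $V$ | $N$ | $\delta_{\max}$ | $T$ | Left side of Eq. (4) | $p$, zero offsets | $p$, worst offsets |
|---|---|---|---|---|---|---|---|---|
| $6\sigma$ | 483 | 469 | 90 | $5^\circ$ | 360 | $89.7^\circ$ | 0.53 | 0.37 |
| $10\sigma$ | 483 | 459 | 148 | $5^\circ$ | 270 | $89.4^\circ$ | 0.37 | 0.16 |
| $6\sigma$, half amplitude | 241.5 | 234 | 90 | $5^\circ$ | 115 | $88.8^\circ$ | 0.31 | 0.06 |
| $6\sigma$, poor quadrature | 483 | 469 | 90 | $30^\circ$ | 260 | $89.3^\circ$ | 0.36 | 0.22 |

Given the bound on $\delta$, Eq. (3) can fail through three two-sided tails of the offsets or four one-sided tails of the single-path signals. The union bound gives $P_{\rm fail}<10^{-8}$ at $6\sigma$ and $P_{\rm fail}<10^{-22}$ at $10\sigma$. For the latter design, the last term of Eq. (S12) is below $2\times10^{-12}$ after $10^{10}$ trials.

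The advantage persists if one compares mean predictabilities, as in Ref. [20]. With independent zero-mean Gaussian offsets, the parity of six raw bits has mean excess predictability of about $[(2/\pi)^{3/2}\sigma/\Delta v]^6\approx10^{-11}$. The $10\sigma$ design has $E[p\,\epsilon]\le P_{\rm fail}<10^{-22}$ with one pulse. These figures extrapolate the Gaussian model beyond what has been measured, and serve only to compare the schemes within that model.

Reference [3] bounds the freshness time for $k$ pulses by $[11.07+5(k-1)]$ ns. Our signal path has the same logic depth: a comparator, a latch and one gate before the output stage. With the same components, the single-pulse bound becomes $11.07\ \text{ns}+\tau_{\rm add}$, where $\tau_{\rm add}$ is the unmeasured delay of the hybrid, the hold circuit and any delay line.

## Departures from the model

For a given $\lambda$, let $\phi$ have density $f$, with $|2\pi f-1|\le\eta<1$. Allow the electronics to respond in any way, and define

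$$
\gamma(\phi)=P(g=1|\phi,\lambda),\qquad \kappa=\frac1{2\pi}\int_0^\pi|\gamma(\phi)-\gamma(-\phi)|\,d\phi,\qquad P_{\rm err}=P\big(g=1,\ x\ne\Theta(\sin\phi)\,\big|\,\lambda\big).
$$

Thus $\kappa$ measures the asymmetry of the flag, and $P_{\rm err}$ is the probability of accepting a misread bit. Write $f_\pm=f(\pm\phi)$ and $\gamma_\pm=\gamma(\pm\phi)$. Replacing $x$ by $\Theta(\sin\phi)$ changes $E[gs|\lambda]$ by at most $2P_{\rm err}$, so

$$
p\,\epsilon\le2P_{\rm err}+\int_0^\pi|f_+\gamma_+-f_-\gamma_-|\,d\phi . \tag{S18}
$$

The bound on $f$ implies $|f_+-f_-|\le\eta(f_++f_-)$. The integrand is therefore at most

$$
|f_+-f_-|\min(\gamma_+,\gamma_-)+\max(f_+,f_-)\,|\gamma_+-\gamma_-|\le\eta\,(f_+\gamma_++f_-\gamma_-)+\frac{1+\eta}{2\pi}\,|\gamma_+-\gamma_-| .
$$

Since $\int_0^\pi(f_+\gamma_++f_-\gamma_-)\,d\phi=p$, we obtain

$$
\epsilon\le\eta+\frac{(1+\eta)\kappa+2P_{\rm err}}{p}. \tag{S19}
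$$

*Incomplete diffusion.* For a Gaussian phase with rms spread $\sigma_\phi$, the Fourier series of the wrapped density gives $\eta\le2\sum_{j\ge1}e^{-j^2\sigma_\phi^2/2}$. This is $5.4\times10^{-9}$ for $\sigma_\phi=2\pi$ and about $10^{-19}$ for $\sigma_\phi=3\pi$.

*Misread bits.* Equation (S3) holds phase by phase. Hence $P_{\rm err}=0$ whenever Eq. (3) holds, even if the offsets depend on the current phase.

*Asymmetry of the flag.* We have $\kappa=0$ whenever the flag depends on $\phi$ only through the held sample of Eq. (S1). Nonlinearity, hysteresis and signal-dependent noise after the hold circuit therefore add nothing to $\kappa$. Crosstalk from $d_Q$ can contribute, as can nonlinear detection of chirped pulses before the hold. If the two flag comparators sampled separately and saw phases differing by a small angle $\xi$, the accepted arcs would differ in length by $2|\xi|$, giving $\kappa=|\xi|/\pi$. This first-order effect is why the design uses one shared sample.
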